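\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathfrak{M}}
\newcommand{\g}{\mathfrak{G}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ts}[1]{\textsc{#1}}

\title{Large Deviations for Non-Crossing Partitions by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short counting proof of Ortmann's large deviations bounds for the block sizes of a uniformly random non-crossing partition. It rests on a rotation argument and Stirling's formula, and uses no theorem from large deviations theory. The original statement also calls the rate function good and convex. We show that this cannot hold, compute the lower semi-continuous rate function, and recover both properties by a change of normalisation. The same count yields the variational formula for the right edge of a measure with non-negative free cumulants.
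\end{abstract}

\section{Introduction}

A partition of $\{1,\ldots,n\}$ is \emph{non-crossing} if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. The study of the set $\NC(n)$ of these partitions goes back to G.~\ts{Kreweras} \cite{Kreweras}. Pick an element of $\NC(n)$ uniformly at random, let $B_1,\ldots,B_r$ be the sizes of its blocks, and put
\begin{align*}
\lambda_n=\frac1r\sum_{i=1}^r\delta_{B_i}.
\end{align*}
This is a random element of $\m_1(\N)$, the space of probability measures on $\N=\{1,2,\ldots\}$ with the weak topology.

The large deviations of $\lambda_n$ were found by J.~\ts{Ortmann} \cite{Ortmann}. His proof represents the partition by two conditioned sequences of geometric random variables. It passes through a joint Sanov--Cram\'er theorem, a sample-path version of that theorem, and a random time change. We replace all of these by one count. A non-crossing partition is coded by a word of length $n$ whose letters sum to $n$, and up to rotation every such word occurs. These words have only $O(\sqrt n)$ distinct letters, so Stirling's formula gives the probability of each value of $\lambda_n$ with a uniform error. The upper bound is then a union bound, and the lower bound follows by rounding.

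The ingredients are classical. The coding is by \L{}ukasiewicz words, see \ts{Nica--Speicher} \cite[Lecture 9]{NS}. The rotation is the easy half of the cycle lemma of \ts{Dvoretzky--Motzkin} \cite{DM}. Together they give a weak form of Kreweras' formula for the number of partitions with given block sizes. Estimating probabilities through multinomial coefficients is the \emph{method of types} \cite{CK}, \cite[Section 2.1.1]{DZ}. We prove what we need of each.

The closest earlier argument is that of \ts{Bakhtin--Heitsch} \cite{BH}, who apply the method of types to the degrees of random plane trees. Block sizes correspond to out-degrees in such trees (see \cite{KM}), but in \cite{BH} the degrees are bounded by a constant. \ts{Dembo--M\"orters--Sheffield} \cite{DMS} treat unbounded degrees by a change of measure. They assume that all exponential moments are finite, which excludes the geometric law arising here; see \ts{Doku-Amponsah} \cite{DA} for work on relaxing this assumption. Our point is that unbounded block sizes require no extra machinery.

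\subsection*{Statement of Results}

Write $m_1(\mu)$ for the mean of $\mu$ and $H(\mu)=-\sum_j\mu_j\log\mu_j$ for its entropy, which is finite when the mean is. Let $h(t)=-t\log t-(1-t)\log(1-t)$, with $0\log0=0$. For $\mu\in\m_1(\N)$ with mean $m$ set
\begin{align}\label{Eq:J}
J(\mu)=\log4-\frac{H(\mu)}{m}-h\Big(\frac1m\Big),
\end{align}
and $J(\mu)=\log4$ if $m=\infty$. For $1<m<\infty$ we have $h(\frac1m)=\frac1m\log(m-1)-\log(1-\frac1m)$, so this is the function of \cite[Theorem 1.1]{Ortmann}. (Our references to \cite{Ortmann} concern its arXiv version of July 2011.)

\begin{thm}\label{Thm:Main}
For every $A\subseteq\m_1(\N)$, with interior $A^\circ$,
\begin{align*}
-\inf_{A^\circ}J\le\liminf_{n\to\infty}\frac1n\log\P(\lambda_n\in A)\le\limsup_{n\to\infty}\frac1n\log\P(\lambda_n\in A)\le-\inf_AJ.
\end{align*}
\end{thm}

\noindent These are Ortmann's two bounds, except that the upper bound no longer requires $A$ to be closed. We obtain them in their joint form with the mean block size and the number of blocks, Theorem~\ref{Thm:Joint}. The whole proof is contained in Sections~\ref{Sec:Count} and~\ref{Sec:LDP}.

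Recall that a \emph{large deviations principle} (here always of speed $n$) consists of the lower bound for open sets and the upper bound for closed sets, with a lower semi-continuous \emph{rate function}. The rate function is \emph{good} if its level sets are compact. In \cite{Ortmann}, $J$ is also asserted to be a good convex rate function. That part of the statement is false, and the next theorem gives what is true in its place. Let $\N_0=\N\cup\{0\}$ and
\begin{align*}
K=\{q\in\m_1(\N_0)\colon m_1(q)\le1\},\qquad I(q)=\log4-H(q),\qquad Q_n=\frac{n-r}{n}\,\delta_0+\frac rn\,\lambda_n.
\end{align*}

\begin{thm}\label{Thm:Rate}
\textup{(a)} The sequence $(Q_n)$ satisfies a large deviations principle in $K$ with the good convex rate function $I$.

\textup{(b)} The sequence $(\lambda_n)$ satisfies a large deviations principle in $\m_1(\N)$ with rate function
\begin{align*}
J_*(\mu)=\begin{cases}\log4-\log\big(1+e^{H(\mu)}\big)&\text{if }m_1(\mu)<1+e^{-H(\mu)},\\ J(\mu)&\text{otherwise.}\end{cases}
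\end{align*}
The level set $\{J_*\le c\}$ is compact for every $c<\log4$.

\textup{(c)} The function $J$ is neither lower semi-continuous nor convex. The sequence $(\lambda_n)$ admits no good rate function and no convex one.
\end{thm}

\noindent Ortmann's law of large numbers follows (Corollary~\ref{Thm:LLN}). In Section~\ref{Sec:Edge} we read off his application to free probability directly from the count.

\section{Counting Non-Crossing Partitions}\label{Sec:Count}

In this section we estimate the number of non-crossing partitions with given block sizes. All constants implied by $O(\cdot)$ are absolute, and $n\ge2$.

\subsection{Partitions as Words}

Let $W_n$ be the set of words $w\in\N_0^n$ with $w_1+\dots+w_n=n$. The \emph{code} of $\pi\in\NC(n)$ is the word in $W_n$ whose $i$th letter is the size of the block with least element $i$, or $0$ if there is no such block.

\begin{lem}\label{Thm:Code}
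Distinct elements of $\NC(n)$ have distinct codes, and every word in $W_n$ is a cyclic shift of a code.
\end{lem}

\begin{proof}
Given $w\in W_n$, process $i=1,\ldots,n$ in order by the following rule.
\begin{quote}
If $w_i>0$, let $i$ start a new block of capacity $w_i$. If $w_i=0$, add $i$ to the most recently started block that is not yet full.
\end{quote}
Applied to the code of $\pi$, the rule returns $\pi$. Indeed, if $i$ belonged to a block $V$ while a more recent block $V'$ was not yet full, then $\min V<\min V'<i<\max V'$ would be a crossing. This proves the first claim.

Now let $w\in W_n$ be arbitrary and put $S_k=w_1+\dots+w_k-k$. As $S_0=S_n=0$, shifting $w$ cyclically to start just after a minimum of $S$ makes all $S_k\ge0$. Apply the rule to the shifted word. The unused capacity after $k$ steps is $S_k$. If $w_i=0$ then $S_{i-1}=S_i+1\ge1$, so there is room for $i$. Since $S_n=0$, all blocks end up full. No block receives a point while a more recent one is unfilled, so no crossing arises. Hence the shifted word is a code.
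\end{proof}

\noindent A word has at most $n$ cyclic shifts. So for every shift-invariant $D\subseteq W_n$,
\begin{align}\label{Eq:Compare}
\frac{|D|}n\le\#\{\pi\in\NC(n)\colon\text{the code of $\pi$ lies in }D\}\le|D|.
\end{align}

\subsection{Types}

The \emph{type} of a word $w\in W_n$ is the measure $\frac1n\sum_i\delta_{w_i}$. The set of types is
\begin{align*}
T_n=\{q\in\m_1(\N_0)\colon m_1(q)=1,\ nq_j\in\N_0\text{ for all }j\}\subseteq K,
\end{align*}
and $Q_n$ is the type of the code of our random partition. Let $N_n(q)$ be the number of $\pi\in\NC(n)$ whose code has type $q$.

\begin{lem}\label{Thm:Types}
We have $|T_n|=e^{O(\sqrt n\log n)}$ and, for every $q\in T_n$,
\begin{align*}
N_n(q)=e^{nH(q)+O(\sqrt n\log n)},\qquad\P(Q_n=q)=e^{-nI(q)+O(\sqrt n\log n)}.
\end{align*}
\end{lem}

\begin{proof}
Any $d$ distinct positive integers sum to at least $d^2/2$, so a word in $W_n$ has at most $\sqrt{2n}$ distinct positive letters. These letters and their multiplicities determine the type. Hence $|T_n|\le(n+1)^{2\sqrt{2n}}$.

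There are $n!/\prod_{j\ge0}(nq_j)!$ words of type $q$, and at most $\sqrt{2n}+1$ of the numbers $nq_j$ are non-zero. Since $\log k!=k\log k-k+O(\log n)$ for $1\le k\le n$, the number of these words is $e^{nH(q)+O(\sqrt n\log n)}$. By \eqref{Eq:Compare} the same holds for $N_n(q)$.

Finally $|W_n|=\binom{2n-1}{n}=4^ne^{O(\log n)}$, so \eqref{Eq:Compare} with $D=W_n$ gives $|\NC(n)|=4^ne^{O(\log n)}$. Divide $N_n(q)$ by this.
\end{proof}

\section{Large Deviations for the Block Sizes}\label{Sec:LDP}

Let $\sigma_n=n/r$ be the mean block size and $\tau_n=r/(2n)$. On $\mathcal X=\R\times\m_1(\N)\times[0,1]$ define
\begin{align*}
\wt J(m,\mu,t)=\begin{cases}J(\mu)&\text{if }m_1(\mu)=m=\frac1{2t},\\+\infty&\text{otherwise.}\end{cases}
\end{align*}

\begin{thm}\label{Thm:Joint}
The inequalities of Theorem~\ref{Thm:Main} hold for all $A\subseteq\mathcal X$, with $(\sigma_n,\lambda_n,\tau_n)$ in place of $\lambda_n$ and $\wt J$ in place of $J$.
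\end{thm}

\noindent These are the bounds of \cite[Theorem 4.1]{Ortmann}. There the middle coordinate ranges over all finite measures, which changes nothing since the rate is infinite outside $\mathcal X$.

We first express everything in terms of $Q_n$. For $\mu\in\m_1(\N)$ and $s\in[0,1]$ put $\Phi(\mu,s)=(1-s)\delta_0+s\mu$. Then
\begin{align}\label{Eq:Chain}
H\big(\Phi(\mu,s)\big)=h(s)+sH(\mu),\qquad\text{so that}\qquad J(\mu)=I\big(\Phi(\mu,1/m_1(\mu))\big).
\end{align}
Weak convergence of probability measures on $\N_0$ or $\N$ is convergence of each mass. Therefore
\begin{align*}
\Gamma(q)=\Big(\frac1{1-q_0},\ q(\,\cdot\mid\N),\ \frac{1-q_0}2\Big)
\end{align*}
is a continuous map $K\setminus\{\delta_0\}\to\mathcal X$, and $(\sigma_n,\lambda_n,\tau_n)=\Gamma(Q_n)$. It sends the measures of mean one onto the set $\{\wt J<\infty\}$, and by \eqref{Eq:Chain}
\begin{align}\label{Eq:Dictionary}
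\wt J\big(\Gamma(q)\big)=I(q)\qquad\text{whenever }m_1(q)=1.
\end{align}

\subsection{The Upper Bound}

Summing the estimate of Lemma~\ref{Thm:Types} over the types in $B$ gives the following.

\begin{prop}\label{Thm:Upper}
For every $B\subseteq K$,
\begin{align*}
\P(Q_n\in B)\le\exp\Big(-n\inf_{B\cap T_n}I+O(\sqrt n\log n)\Big).
\end{align*}
\end{prop}

\noindent Take $B=\Gamma^{-1}(A)$. Types have mean one, so $\inf_{B\cap T_n}I\ge\inf_A\wt J$ by \eqref{Eq:Dictionary}. This is the upper bound of Theorem~\ref{Thm:Joint}.

\subsection{The Lower Bound}

\begin{prop}\label{Thm:Lower}
If $U\subseteq K$ is open and $q\in U$, then
\begin{align*}
\liminf_{n\to\infty}\frac1n\log\P(Q_n\in U)\ge-I(q).
\end{align*}
\end{prop}

\begin{proof}
Take $\lfloor nq_j\rfloor$ copies of each letter $j\ge1$. Their sum is at most $n$. If it is smaller, add one letter equal to the difference. Padding with zeros gives a word in $W_n$; call its type $q^n$.

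For $j\ge1$ we have $|q^n_j-q_j|\le1/n$. Both measures give mass at most $1/N$ to $(N,\infty)$, so $|q^n_0-q_0|\le N/n+2/N$ for every $N$. Thus $q^n\to q$, and $q^n\in U$ for large $n$. By Lemma~\ref{Thm:Types} and Fatou's lemma,
\begin{align*}
\liminf_{n\to\infty}\frac1n\log\P(Q_n=q^n)=\liminf_{n\to\infty}H(q^n)-\log4\ge H(q)-\log4.&\qedhere
\end{align*}
\end{proof}

\noindent A point of $A^\circ$ at which $\wt J$ is finite has the form $\Gamma(q)$ with $m_1(q)=1$. Apply the proposition with $U=\Gamma^{-1}(A^\circ)$ and use \eqref{Eq:Dictionary}. This completes the proof of Theorem~\ref{Thm:Joint}.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Theorem~\ref{Thm:Joint}, applied to $\R\times A\times[0,1]$, gives both bounds with the infima restricted to measures of finite mean. Dropping this restriction can only weaken the upper bound. It does not change the lower bound, because a non-empty open set contains a finitely supported measure, and there $J\le\log4$.
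\end{proof}

\section{Properties of the Rate Function}

Here we prove Theorem~\ref{Thm:Rate}. Let $\g_2$ be the geometric law with masses $2^{-j}$, $j\ge1$, and put $\gamma=\Phi(\g_2,\frac12)$, so that $\gamma_j=2^{-j-1}$ for $j\ge0$.

\begin{lem}\label{Thm:I}
The set $K$ is compact and convex. On $K$ the function $I$ is continuous, convex and non-negative, and it vanishes only at $\gamma$.
\end{lem}

\begin{proof}
The set $K$ is clearly convex, it is tight by Markov's inequality, and it is closed by Fatou's lemma. From $x\log(y/x)\le y$ with $x=q_j$ and $y=j^{-2}$ we get, for $q\in K$ and $N\ge3$,
\begin{align*}
\sum_{j>N}q_j\log\frac1{q_j}\le\sum_{j>N}\big(2q_j\log j+j^{-2}\big)\le\frac{2\log N+1}N.
\end{align*}
So $H$ is a uniformly convergent sum of continuous concave functions on $K$. The remaining claims follow from
\begin{align}\label{Eq:RelEnt}
I(q)=\sum_{j\ge0}q_j\log\frac{q_j}{\gamma_j}+\big(1-m_1(q)\big)\log2,
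\end{align}
since relative entropy is non-negative and vanishes only when the two measures agree.
\end{proof}

\noindent A rate function of the form \eqref{Eq:RelEnt}, with a linear penalty for the missing moment, is known for uniform points on $\ell^p$ spheres; see \ts{Kim--Ramanan} \cite{KR}.

\begin{proof}[Proof of Theorem~\ref{Thm:Rate}]
(a) Combine Propositions~\ref{Thm:Upper} and~\ref{Thm:Lower} with Lemma~\ref{Thm:I}.

(b) If $m_1(\mu)<\infty$, the concave function $s\mapsto h(s)+sH(\mu)$ attains its maximum $\log(1+e^{H(\mu)})$ at $s=1/(1+e^{-H(\mu)})$. So by \eqref{Eq:Chain},
\begin{align}\label{Eq:Min}
J_*(\mu)=\min\big\{I(\Phi(\mu,s))\colon0\le s\le1/m_1(\mu)\big\},
\end{align}
and this also holds for infinite mean. In particular $J_*\le J\le\log4$, and the upper bound follows from Theorem~\ref{Thm:Main}.

Let $G$ be open and $\mu\in G$. If $J_*(\mu)=\log4$, the lower bound at $\mu$ is contained in Theorem~\ref{Thm:Main}. Otherwise the minimum in \eqref{Eq:Min} is attained at some $s>0$, and we apply Proposition~\ref{Thm:Lower} with $q=\Phi(\mu,s)$ and $U=\{q'\in K\setminus\{\delta_0\}\colon q'(\,\cdot\mid\N)\in G\}$.

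For $c<\log4$ the compact set $\{I\le c\}$ does not contain $\delta_0$. By \eqref{Eq:Min} its image under the continuous map $q\mapsto q(\,\cdot\mid\N)$ is $\{J_*\le c\}$, which is therefore compact. For $c\ge\log4$ the level set is the whole space. So $J_*$ is lower semi-continuous.

(c) The measures $(1-\frac1N)\delta_1+\frac1N\delta_{N+1}$ have mean $2$ and converge to $\delta_1$. Along them $J$ tends to $\log2$, whereas $J(\delta_1)=\log4$. So $J$ is not lower semi-continuous.

The measures $\frac12(\g_2+\delta_N)$ have bounded entropy and diverging mean. Along them $J$ tends to $\log4$, whereas $\frac12(J(\g_2)+J(\delta_N))\le\log2$. So $J$ is not convex. Nor is $J_*$, which equals $J$ on measures of mean at least $2$.

A large deviations principle on a metric space has at most one rate function \cite[Lemma 4.1.4]{DZ}, so $J_*$ is the only one. It is not good, because $\{J_*\le\log4\}=\m_1(\N)$ is not compact.
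\end{proof}

\begin{cor}\label{Thm:LLN}
However the random partitions are coupled, $\lambda_n\to\g_2$ almost surely.
\end{cor}

\begin{proof}
By \eqref{Eq:Min} and Lemma~\ref{Thm:I}, $J_*$ vanishes only at $\g_2$. As $\{J_*\le1\}$ is compact, $J_*$ is bounded away from zero outside any open neighbourhood of $\g_2$. Apply the upper bound and the Borel--Cantelli lemma.
\end{proof}

\begin{rmk}
The joint principle needs the same correction: the condition $m_1(\mu)=m$ must be relaxed to $m_1(\mu)\le m$. Its rate function is $I(\Phi(\mu,2t))$ on the closed set $\{m_1(\mu)\le m,\ 2tm=1\}$, which is the image of $\Gamma$, and $+\infty$ elsewhere. This follows from Propositions~\ref{Thm:Upper} and~\ref{Thm:Lower} and Lemma~\ref{Thm:I}, since $\Gamma$ is a homeomorphism onto its image.
\end{rmk}

\begin{rmk}
Give the measures of finite mean the finer topology in which $m_1$ is also continuous. Theorem~\ref{Thm:Joint} yields both bounds in this topology, and there $J$ is continuous by \eqref{Eq:Chain} and Lemma~\ref{Thm:I}. So in this topology $J$ itself is the rate function.
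\end{rmk}

\section{The Right Edge of the Support}\label{Sec:Edge}

Let $\nu$ be a compactly supported probability measure on $\R$, with moments $M_n$ and with $\rho_\nu$ the maximum of its support. Its \emph{free cumulants} $(k_j)_{j\in\N}$ are characterised by the moment-cumulant formula of R.~\ts{Speicher} \cite{Speicher,NS},
\begin{align}\label{Eq:MC}
M_n=\sum_{\pi\in\NC(n)}\ \prod_{V\in\pi}k_{|V|}.
\end{align}

\begin{thm}[\ts{Ortmann}]\label{Thm:Edge}
Suppose that $\nu\ne\delta_0$ and that all $k_j\ge0$. Let $L=\{j\colon k_j>0\}$. Then $\log\rho_\nu=\sup_p\Psi(p)$, where $p$ runs over the probability measures on $L$ of finite mean and
\begin{align*}
\Psi(p)=\frac1{m_1(p)}\sum_{j\in L}p_j\log\frac{k_j}{p_j}+h\Big(\frac1{m_1(p)}\Big).
\end{align*}
\end{thm}

\begin{proof}
Let $R$ be the maximum of $|x|$ on the support of $\nu$. By \eqref{Eq:MC}, $0\le k_n\le M_n\le R^n$, so $\Psi(p)$ is well defined in $[-\infty,\infty)$. If $\rho_\nu<R$, the mass near $-R$ would make large odd moments negative. Hence $\rho_\nu=R=\limsup_nM_n^{1/n}$.

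Grouping \eqref{Eq:MC} by type gives $M_n=\sum_{q\in T_n}N_n(q)\prod_{j\ge1}k_j^{nq_j}$. The non-zero terms are those with $q=\Phi(p,1/m_1(p))$ for some $p$ carried by $L$. By Lemma~\ref{Thm:Types} and \eqref{Eq:Chain} such a term equals $e^{n\Psi(p)+O(\sqrt n\log n)}$. There are $e^{O(\sqrt n\log n)}$ terms, so $\log\rho_\nu\le\sup\Psi$.

Conversely, if $p$ has finite support in $L$ and rational masses, then $\Phi(p,1/m_1(p))$ lies in $T_n$ for infinitely many $n$. Hence $\log\rho_\nu\ge\Psi(p)$. By continuity this extends to all finitely supported $p$ on $L$. For general $p$, condition on $\{1,\ldots,N\}$ and let $N\to\infty$. The mean, the entropy and the integral of $j\mapsto\log k_j$ converge to those of $p$, and so does the value of $\Psi$.
\end{proof}

\begin{rmk}
In the notation of \cite{Ortmann}, $h(1/m)=\Theta(m)/m$. Our sign for this term agrees with the statement there for positive cumulants. The minus sign in the statement for non-negative cumulants is a misprint, as Example~\ref{Ex:Semi} shows. \ts{Kortchemski--Marzouk} \cite{KM} have since expressed $\rho_\nu$ explicitly through the R-transform.
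\end{rmk}

\section{Examples}

\begin{ex}
The corrections in Theorem~\ref{Thm:Rate} are caused by giant blocks. Choose any $\lfloor n/2\rfloor$ points as one block and leave the rest as singletons. These $\binom n{\lfloor n/2\rfloor}$ partitions are non-crossing and have total probability $2^{-n+o(n)}$. Along them $\lambda_n\to\delta_1$, although $\sigma_n\to2$. This accounts for the value $J_*(\delta_1)=\log2$. Similarly, the one-block partition has probability at least $4^{-n}$ and gives $\lambda_n=\delta_n$, which leaves every compact set. This is why no rate function can be good.
\end{ex}

\begin{ex}\label{Ex:Semi}
The semicircle law on $[-2,2]$ has $L=\{2\}$ and $k_2=1$. The only admissible $p$ is $\delta_2$, and Theorem~\ref{Thm:Edge} gives $\log\rho_\nu=h(\frac12)=\log2$, as it should.
\end{ex}

\end{document}
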